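\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\EX}{\mathbb E}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Fault-Tolerant Spanners: Optimal Size with Better Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanner is $r$-fault tolerant if it still approximates distances after any $r$ vertices are deleted. Dinitz and Krauthgamer showed that stretch $2k-1$ is possible with size polynomial in $r$. Later work reduced the size to $O(r^{1-1/k}n^{1+1/k})$, which is optimal under the girth conjecture. We show that the same number of edges gives substantially better stretch.

For all $k$ and $r$, we give a deterministic polynomial-time construction of this size that replaces every surviving edge by at most $2k-1$ edges and every surviving two-edge path by at most $2k$ edges. For unit lengths this is a fault-tolerant $(k,k-1)$-spanner, for which the best previous size was $O(k^3rn^{1+1/k})$.

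For unit lengths, fixed $k$ and large $n$, we reduce the multiplicative stretch to $O(\log k+k\log r/\log n)$, with the same size and an additive term below $2k$. We also prove, unconditionally, that the term $k\log r/\log n$ is necessary. This determines the best multiplicative stretch at optimal size, up to an absolute constant, for $r=n^\gamma$ with $(\log k)/k\le\gamma<1$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph on $n$ vertices with nonnegative edge lengths, and let $d_G$ be its shortest-path distance. A subgraph $H$ is an \emph{$r$-fault tolerant $(\alpha,\beta)$-spanner} if for every $F\subseteq V$ with $|F|\le r$ and all $u,v\notin F$,
\[
 d_{H\setminus F}(u,v)\le\alpha\cdot d_{G\setminus F}(u,v)+\beta .
\]
When $\beta=0$ we call it an $r$-fault tolerant $\alpha$-spanner. We use $\beta>0$ only for unit lengths. Throughout, $k\ge2$ and $1\le r\le n$ are integers, logarithms are binary, and $O(\cdot)$ hides absolute constants.

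Without faults, every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS93}. Chechik, Langberg, Peleg and Roditty~\cite{CLPR09} obtained fault tolerance at a cost exponential in $r$. Dinitz and Krauthgamer~\cite{DK11} made the cost polynomial. In our notation, their main theorem gives $r$-fault tolerant $(2k-1)$-spanners of size $O(r^{2-1/k}n^{1+1/k}\log n)$. Bodwin, Dinitz, Parter and Vassilevska Williams~\cite{BDPW18} for fixed $k$, and Bodwin and Patel~\cite{BP19} for all $k$, improved this to
\begin{equation}\label{eq:size}
 O(r^{1-1/k}n^{1+1/k}).
\end{equation}
This size is achievable in polynomial time~\cite{BDR21}, and improving it would refute the Erd\H{o}s girth conjecture~\cite{BDPW18}.

There is still room to improve the stretch, because the lower bound concerns only adjacent vertices. For unit lengths and no faults, essentially $n^{1+1/k}$ edges suffice for a $(k,k-1)$-spanner~\cite{BKMP10,PT26}. Chechik and Lifshitz~\cite{CL26} showed that they even suffice to map distance $d\le k$ to $2k+O(d\log d)$.

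Under vertex faults, the best such results are due to Parter, Popova and Tzalik~\cite{PPT26}. They construct $(k,k-1)$-spanners of size $O(k^3rn^{1+1/k})$, and reach~\eqref{eq:size} for $k=2$. For constant $\epsilon>0$, they also construct $(O(\sqrt k),O(k))$-spanners of size $\tilde O(r^{1+\epsilon}n^{1+1/k})$ and $(O(k^\epsilon),O(k))$-spanners of size $\tilde O(r^{\exp(1/\epsilon)}n^{1+1/k})$. They point out the gap of $r^{1/k}$ in their first bound, and ask for a fault-tolerant analogue of~\cite{CL26}. We address both questions.

\subsection{Results and Techniques}

\paragraph{General edge lengths.}
Our first theorem strengthens the bounds of~\cite{DK11,BP19} for the whole range of parameters, and closes the gap of $r^{1/k}$.

\begin{theorem}\label{thm:two}
A deterministic polynomial-time algorithm finds in every graph $G$ a subgraph $H$ with $O(r^{1-1/k}n^{1+1/k})$ edges and the following property. If $|F|\le r$ and $P$ is a path in $G\setminus F$ with $j\in\{1,2\}$ edges, then $H\setminus F$ joins the ends of $P$ by a path of at most $2k-2+j$ edges, none longer than the longest edge of $P$.

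In particular, $H$ is an $r$-fault tolerant $(2k-1)$-spanner, and for unit lengths it is an $r$-fault tolerant $(k,k-1)$-spanner.
\end{theorem}

The algorithm is the greedy algorithm on paths of~\cite{PT26,PPT26}, with a linear program as its test. (A linear relaxation is used in a similar role in~\cite{BHP24}.) As in~\cite{DK11,BP19}, the analysis samples vertices at rate about $1/r$. Keeping all three vertices of a path in the sample would lose a factor of $r$, so we keep only one edge at a time. We show that the paths not accounted for in this way have detours to their middle vertex, and these detours limit how such paths can overlap.

\paragraph{Unit lengths.}
For more distant pairs the stretch can be much smaller. It is governed by
\[
 \phi=\frac{k\log r}{\log n}.
\]

\begin{theorem}\label{thm:long}
For every $k$ there is an $n_0(k)$ such that every unit-length graph on $n\ge n_0(k)$ vertices has a subgraph $H$ with $O(r^{1-1/k}n^{1+1/k})$ edges and the following property. If $|F|\le r$ and $d_{G\setminus F}(u,v)=d\ge1$, then
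\[
 d_{H\setminus F}(u,v)\le 2k-1+(d-1)\cdot O\bigl(\phi+\log\min\{d,k\}\bigr).
\]
\end{theorem}

Together, the two theorems give an $r$-fault tolerant $(\alpha,2k-1-\alpha)$-spanner of size~\eqref{eq:size} with $\alpha=\min\{k,O(\phi+\log k)\}$. For $r\le n^{1/k}$ the stretch matches the fault-free bound of~\cite{CL26}. For any $r$, applying the theorem with the least $k'\ge2$ such that $n^{1/k'}\le r^\epsilon n^{1/k}$ gives an $(O(\log k+1/\epsilon),2k)$-spanner of size $O(r^{1+\epsilon}n^{1+1/k})$. For fixed $k$ this improves the other two bounds of~\cite{PPT26}.

The proof follows the counting and dispersion view of the Moore bound~\cite{BDR22}. From a large family of indispensable paths, we build a random walk with more possible endpoints than can exist. The walk is assembled over $O(\log d)$ scales, as is the construction in~\cite{CL26}. Protecting it from faults by vertex sampling would cost $O(d\phi)$ at every scale. We pay this only once, because the expensive vertices have high degree, and high degree also makes the walk spread faster.

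\paragraph{A lower bound.}
The term $\phi$ cannot be removed, whatever constant additive error is allowed.

\begin{theorem}\label{thm:lower}
Fix $k$, $\beta\ge0$ and $\gamma\in(1/k,1)$, and let $r=\lceil n^\gamma\rceil$. For all large $n$ there is a unit-length graph on $n$ vertices in which every $r$-fault tolerant $(\alpha,\beta)$-spanner with $O(r^{1-1/k}n^{1+1/k})$ edges has $\alpha\ge\gamma k/3$.
\end{theorem}

\section{General Edge Lengths}\label{sec:two}

This section proves Theorem~\ref{thm:two}. Let $P$ be a path with $j\in\{1,2\}$ edges. A \emph{fractional cut} of $P$ in $H$ is a function $z:V\to\mathbb R_{\ge0}$ with $z(V)\le r$ and $z(P)=0$, such that the vertex set of every walk in $H$ with at most $2k-2+j$ edges between the ends of $P$ has weight at least $1$. Whether one exists can be decided by the ellipsoid method, with Bellman--Ford as the separation oracle.

The algorithm starts with $H$ empty. It scans all paths with one or two edges in nondecreasing order of their longest edge, taking single edges first among ties. It adds a path to $H$ if the path has a fractional cut.

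If $P$ is rejected, then no indicator of a fault set disjoint from $P$ is a fractional cut. At that time no edge of $H$ is longer than the longest edge of $P$. This proves the replacement property. The last sentence of the theorem follows by splitting a shortest path into pieces of one or two edges. It remains to bound the size.

\begin{lemma}\label{lem:new}
When a two-edge path is added, neither of its edges is in $H$.
\end{lemma}
\begin{proof}
Suppose $(x,m,y)$ has fractional cut $z$ and $my\in H$. Then $z$ is also a fractional cut of $xm$, both now and at the earlier time when $xm$ was scanned. So $xm\in H$, and $(x,m,y)$ is a walk in $H$ of weight zero, a contradiction.
\end{proof}

Let $p=1/(8r)$ and $N=pn$. We may assume $N\ge1$, since otherwise~\eqref{eq:size} is trivial. Put $\lambda=4N^{1/k}$ and $U=r^2N^{1+1/k}$. We must show that $O(U)$ paths are added. Let $T$ contain each vertex independently with probability $p$, so that $\EX|T|^2\le2N^2$.

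Single edges are counted as in~\cite{BP19}. Keep an added edge if its ends lie in $T$ and its cut satisfies $z(T)<1$. This has probability at least $p^2/2$. The kept edges form a graph of girth greater than $2k$, so by the Moore bound there are $O(|T|^{1+1/k})$ of them. Hence $O(U)$ single edges are added.

Now let $P=(x,m,y)$ be an added path, with cut $z_P$, and let $H_P$ be the graph just before $P$ is added. Fix $S\subseteq V\setminus P$. For $v\in\{x,m,y\}$, let $d_v$ be the hop distance in $H_P[S\cup\{v,m\}]$, and let $B_j(v)$ be the ball of radius $j$ around $v$ with respect to $d_v$. Put $t=\lfloor k/2\rfloor$ and $s=k-1-t$.

We call $P$ \emph{cheap for $S$} if one of the following holds for some $u\in\{x,y\}$ and $j\in\{t-1,t,t+1\}$.
\begin{enumerate}
\item[(a)] $d_u(u,m)\ge2j$, and $B_j(u)$ or $B_j(m)$ has fewer than $\lambda^j$ vertices.
\item[(b)] $|B_{j+1}(u)|<\lambda^{j+1}$ and $|B_j(m)\setminus B_{j+1}(u)|\ge\lambda^j/2$.
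\item[(c)] For at least $\lambda^{k-1}/8$ ordered pairs $(a,c)$, adding $um$ strictly decreases $d_u(a,c)$ to a value at most $k$.
\end{enumerate}
These conditions adapt the clustering, lateral clustering and path-buying steps of Popova and Tzalik~\cite{PT26}. Each involves only one edge of $P$.

\begin{lemma}\label{lem:cheap}
$\sum_P\Pr[P\text{ is cheap for }T\setminus P]=O(U)$.
\end{lemma}
\begin{proof}
Fix the condition, the value of $j$, and which end is $u$. For a given $T$, count the paths with $T\cap P=\{u,m\}$ that satisfy the condition. For each of them $d_u$ is the current distance in $H[T]$, and $um$ is a new edge of that graph.

For (a) we have $j\ge1$. The edges $um$ form a graph of girth greater than $2j$, as we see by considering the last edge of a cycle. If there were more than $(\lambda+1)|T|$ of them, some subgraph would have minimum degree above $\lambda+1$. Let $um$ be its last edge. From either endpoint there are at least $\lambda^j$ non-backtracking walks of length $j$ that do not start with $um$. They have distinct ends and avoid the other endpoint, contradicting (a).

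For (b), each path enlarges the radius-$(j+1)$ ball of $u$ in $H[T]$ by at least $\lambda^j/2$. Each vertex therefore serves as $u$ at most $2\lambda+1$ times.

For (c), each pair is counted at most $k$ times, so there are at most $8k|T|^2/\lambda^{k-1}$ paths.

In every case the expected count is $O(N^{1+1/k})$. The event $T\cap P=\{u,m\}$ is independent of $T\setminus P$ and has probability at least $p^2/2$, which gives the lemma.
\end{proof}

\begin{lemma}\label{lem:detours}
Suppose $z_P(S)<1$ and $P$ is not cheap for $S$. After possibly exchanging $x$ and $y$, there are $A,B\subseteq S$ with $|A||B|\ge\lambda^{k-1}/4$ such that all $a\in A$ and $b\in B$ satisfy
\[
 d_x(x,a)\le t,\quad d_m(a,m)\le k+s,\quad d_y(y,b)\le s,\quad d_m(b,m)\le k+t .
\]
\end{lemma}
\begin{proof}
Every $x$--$y$ walk in $H_P[S\cup P]$ has more than $2k$ edges. Thus $d_x(x,m)+d_y(y,m)>2k$, and we may assume $d_y(y,m)\ge k+1$. Since (a) fails, $B_j(y)$ and $B_j(m)$ have size at least $\lambda^j$ for $t-1\le j\le s+1$.

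Let $\{u,u'\}=\{x,y\}$, $j\in\{t-1,t\}$ and $i=k-1-j$. We claim that $|B_i(u')|\ge\lambda^i$ implies
\begin{equation}\label{eq:outside}
 |B_j(m)\setminus B_{j+1}(u)|\ge\lambda^j/2 .
\end{equation}
Take $a\in B_i(u')$ and $c\in B_j(m)\cap B_{j+1}(u)$. Then $d_{u'}(a,c)>k$, as otherwise there is an $x$--$y$ walk with at most $i+k+j+1=2k$ edges. Adding $u'm$ makes this distance at most $k$. Since (c) fails, there are fewer than $\lambda^j/8$ such $c$, proving the claim.

The claim gives~\eqref{eq:outside} for $(u,j)=(x,t-1)$ and $(x,s)$. The first of these and the failure of (b) give $|B_t(x)|\ge\lambda^t$.

We also need~\eqref{eq:outside} for $(y,t)$. If $s=t$, it follows from the claim. Otherwise $k=2t$ and $s=t-1$. If $B_t(m)$ and $B_{t+1}(y)$ are disjoint, \eqref{eq:outside} is immediate. If they meet, then $d_y(y,m)\le k+1$ and so $d_x(x,m)\ge k$. The failure of (a) then gives $|B_s(x)|\ge\lambda^s$, and the claim applies.

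Finally, let $(u,i,j)$ be $(x,t,s)$ or $(y,s,t)$. Call $a\in B_i(u)$ \emph{useful} if $a\ne u$ and $d_m(a,m)\le k+j$. For $c\in B_j(m)\setminus B_{j+1}(u)$, the distance from $a$ to $c$ after adding $um$ is at most $d_u(a,u)+1+j$. This is at most $k$, and is less than $d_u(a,u)+d_u(u,c)$. So if the distance did not decrease, there was already an $a$--$c$ path of at most $k$ edges avoiding $u$, and $a$ is useful.

By~\eqref{eq:outside} and the failure of (c), fewer than $\lambda^i/4$ vertices of $B_i(u)$ are not useful. Remove these, and remove $m$, which can be present only when $\lambda^i\ge4$. At least $\lambda^i/2$ vertices remain. The two choices of $u$ give $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Call $P$ \emph{good} if $T\cap P=\emptyset$, $z_P(T)\le1/2$, and $P$ is not cheap for $T$. Fix $T$ and $a,b\in T$. Consider the good paths with $a\in A$ and $b\in B$, each oriented as in Lemma~\ref{lem:detours}. We show that there are $O(r^2)$ of them.

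Let $P'=(x',m',y')$ precede $P=(x,m,y)$ in this family. The walk through $x,a,x',m',y',b,y$ has at most $2t+2+2s=2k$ edges and lies in $T\cup P\cup P'$. Hence
\begin{equation}\label{eq:hit}
 z_P(P')\ge1/2 .
\end{equation}
If $y=y'$, the walk through $x,a,m',y$ has at most $t+(k+s)+1=2k$ edges and lies in $T\cup P\cup\{m'\}$, so $z_P(m')\ge1/2$. The same holds if $x=x'$, using $b$.

Paths with a common $y$ have distinct middle vertices by Lemma~\ref{lem:new}. The cut of the last one shows that there are at most $2r+1$ of them, and likewise for a common $x$. Paths with a common middle vertex have disjoint pairs of ends, so~\eqref{eq:hit} gives the same bound. Thus each vertex lies on at most $6r+3$ paths of the family. Now let $P$ be the last path of the whole family. By~\eqref{eq:hit}, each earlier path contains one of the at most $6r$ vertices with $z_P\ge1/6$. This gives the bound $O(r^2)$.

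It follows that there are $O(r^2|T|^2/\lambda^{k-1})$ good paths, which is $O(U)$ in expectation. For each added path, Markov's inequality gives
\[
 3/4\le\Pr[z_P(T)\le1/2]\le\Pr[P\text{ is cheap for }T\setminus P]+(1-p)^{-3}\Pr[P\text{ is good}].
\]
Summing over $P$ and applying Lemma~\ref{lem:cheap} finishes the proof.
\end{proof}

\section{Unit Lengths}\label{sec:long}

We turn to Theorem~\ref{thm:long}. If $r>\sqrt n$ then $\phi>k/2$ and Theorem~\ref{thm:two} suffices, so assume $r\le\sqrt n$. We reset the notation and put
\[
 \lambda=(n/r)^{1/(k+1)},\qquad b=1+3\phi,\qquad\text{so that}\quad r\le\lambda^{b-1}.
\]
Here $k$ is fixed and $n\to\infty$. We write $X\lesssim Y$ for $X\le(\log n)^{O_k(1)}Y$, and all $o(1)$ terms are uniform in $G$ and $r$. The lemmas below are applied only $O_k(1)$ times, so these estimates can be combined freely.

\subsection{Critical Families}

Fix $d\le k$ and an integer $D\ge d$. A subgraph \emph{protects} a $d$-edge path $P$ if it keeps the ends of $P$ within distance $D$ after the deletion of any $r$ or fewer vertices outside $P$. A family of $d$-edge paths is \emph{critical} if no member is protected by the union of the others. Subfamilies of a critical family are critical.

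\begin{proposition}\label{prop:critical}
For some $D=2k+O(d(b+\log d))$ and all large $n$, every critical family has fewer than $m=\lceil rn\lambda\log^{d+2}n\rceil$ members.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We use a sampling argument in the style of Clarkson~\cite{Cla95}. Draw $2m+1$ paths independently and uniformly from the $d$-edge paths that are not yet protected. Those not protected by the other draws form a critical family. By symmetry, the first $2m$ draws protect the last with probability at least $1/2$. So some $2m$ paths protect half of the remaining paths, and $O(d\log n)$ repetitions protect all of them.

Doing this for every $d\le k$ uses $\lesssim rn\lambda$ edges, which is $o(r^{1-1/k}n^{1+1/k})$. Add the spanner of Theorem~\ref{thm:two} to handle $d=1$. For $d>k$, split a shortest path into $\lceil d/k\rceil$ pieces of at most $k$ edges.
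\end{proof}

Suppose from now on that a critical family has $m$ members. Write its members as $P=(v_0(P),\dots,v_d(P))$, and call $0,\dots,d$ \emph{positions}. For each $P$ choose a fault set $F_P$ witnessing that it is unprotected, and enlarge $F_P$ to exactly $r$ vertices outside $P$.

The \emph{height} $h_i$ is the distance from $v_0(P)$ to $v_i(P)$ in the union of the other members minus $F_P$, truncated at $D$. Thus $h_0=0$ and $h_d=D$. Define $\Delta_i$ so that $\lambda^{\Delta_i}$ is the number of members having $v_i(P)$ at position $i$, rounded up to a power of two. There are $O_k(\log^{d+1}n)$ possible sequences $(h_i,\Delta_i)_{i=0}^d$. Let $\cP$ be a largest subfamily on which the sequence is constant.

A \emph{walk} will mean a walk in which each edge is labelled by a member of $\cP$ containing it. It \emph{conflicts} with $P$ if some edge has label $P$ or has an endpoint in $F_P$. Besides $h_0=0$ and $h_d=D$, we use the following facts.
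\begin{enumerate}
\item[(F1)] $|\cP|/(rn\lambda)\to\infty$ and $|\cP|\lesssim\lambda^{k+2b}$.
\item[(F2)] Each vertex occurs at position $i$ in at most $\lambda^{\Delta_i}$ members. The number of distinct vertices at position $i$ is $\lesssim|\cP|\lambda^{-\Delta_i}$.
\item[(F3)] A walk from $v_x(P)$ to $v_y(P)$ that does not conflict with $P$ has at least $|h_x-h_y|$ edges.
\end{enumerate}
We fix the absolute constants
\begin{gather*}
 Q=101,\qquad L=30Q,\qquad \theta=Q^{-3},\qquad C=1+1/\theta,\\
 B=20C,\qquad A=(Q+2)C+B,\qquad \delta=1/(100AQ^2).
\end{gather*}

\subsection{Random Walks on a Critical Family}

Let $I$ be a set of positions, which we call \emph{colored}. A \emph{color} is a tuple $\sigma=(S_i)_{i\in I}$ of vertex sets. Let $\eta$ be the distribution that puts each vertex in each $S_i$ independently with probability $1/(r+1)$. A \emph{state} is a pair $(P,\sigma)$ with $P\in\cP$ such that $v_i(P)\in S_i$ and $S_i\cap F_P=\emptyset$ for all $i\in I$. A walk conflicts with a state if it conflicts with its path.

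Choose $P$ uniformly, and then choose $\sigma$ from $\eta$ conditioned on $(P,\sigma)$ being a state. The resulting distribution is
\[
 \mu(P,\sigma)=\eta(\sigma)\Lambda^{|I|}/|\cP|,\qquad\text{where }\Lambda=(r+1)(1+1/r)^r=O(r).
\]
In particular, states of the same color are equally likely.

\begin{definition}
A \emph{leg} at position $x$ with colored set $I$ is a discrete random triple $(X,Z,W)$ of the following kind. The state $X=(P,\sigma)$ has law $\mu$. The variable $Z$ determines $\sigma$ and a vertex $v(Z)$. With probability $o(1)$, $W$ is a failure symbol $\bot$. Otherwise $W$ is a walk from $v_x(P)$ to $v(Z)$ that does not conflict with $X$.

A \emph{step} from $X$ draws $(Z,W)$ given $X$, and then an independent copy $(X',W')$ of $(X,W)$ given $Z$. Put $K(\xi,\xi')=\Pr[X'=\xi',\,W\ne\bot,\,W'\ne\bot\mid X=\xi]$. The leg has
\begin{itemize}
\item \emph{length} $R$ if every $W\neq\bot$ has at most $R/2$ edges;
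\item \emph{load} $\ell\ge0$ if every $W\neq\bot$ conflicts with $\lesssim\lambda^\ell$ states of color $\sigma$;
\item \emph{spread} $u$ if $\Pr[X=\xi,\,W\ne\bot\mid Z]\lesssim\lambda^{-u}$ for all $\xi$ and all values of $Z$;
\item \emph{gain} $g$ if $\sum_{\xi,\xi'}\mu(\xi)K(\xi,\xi')^{1+\theta}\lesssim\lambda^{-\theta g}$.
\end{itemize}
Its \emph{burden} is $\ell+b|I|$.
\end{definition}

Informally, a step travels distance $R$ and has $\lambda^g$ likely destinations. Steps preserve the color, and their transition matrix is symmetric and hence doubly stochastic. We may always lower the stated gain or spread of a leg.

\begin{lemma}\label{lem:color}
Adding $j$ colored positions to a leg preserves its length and load, lowers its spread by at most $bj$, and lowers its gain by at most $Cbj$.
\end{lemma}
\begin{proof}
Draw the new sets $\tau$ given $P$, independently of everything else, and append them to $X$ and $Z$. Declare failure also when $\Pr[\tau\mid Z]<\eta(\tau)/\log n$. This has probability at most $1/\log n$. Otherwise, since $\Pr[\tau\mid P]\le\Lambda^j\eta(\tau)$, conditioning on $\tau$ multiplies the law of $(X,W)$ given $Z$ pointwise by at most $\Lambda^j\log n\lesssim\lambda^{bj}$. This gives the spread. It also shows that entries of $K$ grow by at most this factor, which gives the gain. The number of conflicting states of a given color cannot increase.
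\end{proof}

Consider a sequence of $q=O_k(1)$ legs, with $q\ge2$, at positions $x_i$ and with lengths $R_i$, gains $g_i$ and spreads $u_i$. Choose a set $I$ containing all their colored positions. The \emph{load} $\ell$ of the sequence is the maximum of their loads and of the numbers $b+\Delta_x$ for $x\notin I$ with $\min_ix_i\le x\le\max_ix_i$. Its \emph{burden} is $\ell+b|I|$.

\begin{lemma}\label{lem:chain}
Suppose the sequence has burden at most $\omega$, and $u_i\ge\omega+1$ for all $i$.
\begin{enumerate}
\item[(i)] Let $R=\sum R_i+\sum|x_i-x_{i+1}|$. If $|h_{x_i}-h_{x_{i+1}}|>2R$ for all $i<q$, then
$\sum(g_i-C\omega)\le k+2b+o(1)$.
\item[(ii)] Let $(w_1,\dots,w_q)=(2,\dots,2,1)$, and put
\[
 R=\sum w_iR_i+2\sum|x_i-x_{i+1}|,\qquad g=\sum w_i(g_i-C\omega).
\]
If $|h_{x_i}-h_{x_{i+1}}|>2R$ for all $i<q$ and $u_q\ge\omega+\theta g$, then there is a leg at $x_1$ with colored set $I$, load $\ell$, length $R$, gain $g$ and spread $g_1-C\omega$.
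\end{enumerate}
If all the legs already have colored set $I$, the lemma also holds with $\omega=\ell$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:color} to give every leg the colored set $I$. Its new gain and spread satisfy $g_i'-\ell\ge g_i-C\omega$ and $u_i'-\ell\ge u_i-\omega\ge1$. Let $K_i$ be its matrix.

Draw $X_0$ from $\mu$, and let step $i$ use the $i$th leg to produce $(W_i,Z_i,W_i',X_i)$ from $X_{i-1}$. For $0<i<q$, the \emph{link} of $X_i$ is the portion of its path from position $x_i$ to position $x_{i+1}$, labelled by that path. The \emph{part} of $X_i$ consists of $W_i'$ reversed, the link, and $W_{i+1}$, omitting whichever are undefined. The parts concatenate to a walk, the \emph{trace}, whose ends are determined by $X_0$ and $X_q$.

An outcome is \emph{clean} if no step fails, every part conflicts with $\lesssim\lambda^\ell$ states of its color, and no $X_i$ conflicts with the part of $X_j$ for $j\ne i$. We make two observations.

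\emph{First, with probability $1-o(1)$ the outcome is clean and $K_i(X_{i-1},X_i)\lesssim\lambda^{-g_i'}$ for all $i$.} The last condition follows from the definition of gain and Markov's inequality. Next, a state $(P,\sigma)$ can conflict with the link of a different state of color $\sigma$ only through an uncolored position $x$. By (F2) this happens for at most $\sum_xr\lambda^{\Delta_x}\lesssim\lambda^\ell$ states. By double counting and Markov's inequality, a random link conflicts with $\lesssim\lambda^\ell$ states with probability $1-o(1)$. Finally, let $j<i$ and condition on everything up to $Z_i$. If the part of $X_j$ obeys its conflict bound, the probability that $W_i'\ne\bot$ and $X_i$ conflicts with it is $\lesssim\lambda^{\ell-u_i'}\le\lambda^{-1}$. The case $j>i$ follows by reversing the chain.

\emph{Second, suppose consecutive heights differ by more than twice the maximum length of a trace. Then for given end states, only $\lesssim\lambda^{(q-1)\ell}$ state sequences occur in clean outcomes.} Fix one clean trace with these ends. Every inner state $X_i$ of every clean outcome with these ends must conflict with it. Otherwise, joining the two traces and deleting the link of $X_i$ would give a walk violating (F3). So each inner state has $\lesssim\lambda^\ell$ possible values.

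Given $X_0$, there are at most $|\cP|$ values of $X_q$. The two observations therefore give $1\lesssim|\cP|\lambda^{(q-1)\ell-\sum g_i'}$, and (i) follows from (F1).

For (ii), stop the chain after drawing $(W_q,Z_q)$. The new leg is $(X_0,Z_q,W)$, where $W$ concatenates the parts of $X_0,\dots,X_{q-1}$. It fails unless these states and parts satisfy the conditions for being clean and $K_i(X_{i-1},X_i)\lesssim\lambda^{-g_i'}$ for all $i<q$. By the first observation it fails with probability $o(1)$. Its length and load are as stated. Given $X_1$ and $Z_q$, the probability of succeeding with a particular value of $X_0$ is $\lesssim\lambda^{-g_1'}$, by the symmetry of $K_1$. This gives the spread.

A step of the new leg has the law of the chain for the legs $1,\dots,q-1,q,q-1,\dots,1$. Write its matrix as $K=K^{\rm c}+K^{\rm n}$, according to whether the outcome of this longer chain is clean. If both halves succeed but the outcome is not clean, then a state of one half conflicts with the walk of the other. Condition on $Z_q$ and on that other half. The innermost state of the remaining half succeeds with any given value with probability $\lesssim\lambda^{-u_q'}$. The same bound holds for its later states, because steps are doubly stochastic. Hence
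\[
 \sum\mu(\xi)K^{\rm n}(\xi,\xi')\lesssim\lambda^{\ell-u_q'}\le\lambda^{-\theta g}.
\]
By the second observation, $K^{\rm c}(\xi,\xi')$ is at most a sum of $\lesssim\lambda^{(2q-2)\ell}$ products of entries of $K_1,\dots,K_q,\dots,K_1$, in which each entry of $K_i$ with $i<q$ is $\lesssim\lambda^{-g_i'}$. Apply $(\sum_{j=1}^Ny_j)^{1+\theta}\le N^\theta\sum y_j^{1+\theta}$, and sum out all states except the middle two. This yields
\[
 \sum\mu(\xi)K^{\rm c}(\xi,\xi')^{1+\theta}
 \lesssim\lambda^{-2\theta\sum_{i<q}(g_i'-\ell)}\sum\mu(\xi)K_q(\xi,\xi')^{1+\theta}
 \lesssim\lambda^{-\theta g}.
\]
Since $K^{1+\theta}\le2(K^{\rm c})^{1+\theta}+2K^{\rm n}$ entrywise, the new leg has gain $g$.
\end{proof}

There are two sources of legs: large degrees and large changes in height.

\begin{lemma}\label{lem:base}
Every position $x$ has a \emph{hub leg} with no colored positions, length and load $0$, and gain and spread $\Delta_x$. If $a$ is an odd positive integer and $h_{x+1}-h_x\ge2a$, then $x$ also has a leg with two colored positions, load $0$, length $a-1$, gain $a$ and spread $a/5$.
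\end{lemma}
\begin{proof}
For the hub leg, let $Z=v_x(P)$ and let $W$ have no edges. By (F2), with probability $1-o(1)$ this value of $Z$ is shared by $\gtrsim\lambda^{\Delta_x}$ paths. Fail otherwise. Given $Z$ the path is uniform among these, which gives the gain and spread.

For the second statement, color $x$ and $x+1$. We construct legs at both positions by induction on $a$, with spread $\max\{1,a/5\}$. For $a=1$ let $Z=(\sigma,v_x(P))$, let $W$ have no edges, and fail if fewer than $\lambda$ states give this value of $Z$. By (F1), the failure probability is at most
\[
 \sum_\sigma|S_x|\,\lambda\,\eta(\sigma)\Lambda^2/|\cP|=O(rn\lambda/|\cP|)=o(1).
\]
The same works at $x+1$. For $a\ge3$, write $a=2a'+a''$ with $a',a''$ odd, positive and differing by at most $2$. Then $a'\ge a/5$ and $a''\ge a/7$. Apply Lemma~\ref{lem:chain}(ii) with $\omega=0$ to the leg for $a'$ at one position and the leg for $a''$ at the other.
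\end{proof}

\subsection{Building Long Legs}

A leg of burden $\omega$ has \emph{size} $a$ and \emph{defect} $c\ge0$ if $\omega\le2\delta a$ and it has length $a+c$, gain $a-c+B\omega$ and spread $a/(2Q)$. The extra gain $B\omega$ pays for the burden in later compositions.

For each power of two $\tau\ge1$, say that position $x$ has \emph{class} $\tau$ if $\tau\le\Delta_x<2\tau$. List each class in order of position, and \emph{mark} every $\lceil\delta\tau/(2b)\rceil$-th member. Then
\begin{equation}\label{eq:marked}
 \sum_{x\text{ marked}}\Delta_x\le4b(d+1)/\delta=O(bd).
\end{equation}
The \emph{weight} of an interval of positions is the largest $\Delta_x$ over its marked positions, or $0$ if there are none. The next lemma shows that only marked positions have to be paid for.

\begin{lemma}\label{lem:merge}
Let $x_1<\dots<x_N$, with $3\le N\le5$, have heights pairwise at least $8Qa$ apart, and legs of size $a$ and defects $c_1,\dots,c_N$. Let $M$ be the weight of $[x_1,x_N)$, and define the \emph{toll} $\kappa=8A(M+b+x_N-x_1)$. Suppose $\sum c_i+\kappa\le5\delta a$.

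Then there are $c_i'\ge0$ with $\sum c_i'\le Q(\sum c_i+\kappa)$ such that $x_i$ has a leg of size $Qa$ and defect $c_i'$, provided that $|h_{x_i}-h_p|\ge8Qa$ for every $p\in[x_1,x_N)$ with $\Delta_p\ge Qa$.
\end{lemma}
\begin{proof}
Let $\omega_j$ be the burdens of the given legs. Let $\Delta^*$ be the minimum of $Qa$ and the largest $\Delta_p$ in $[x_1,x_N)$. In addition to the positions colored in the given legs, color $x_N$ and all $p\in[x_1,x_N)$ with $2M+1<\Delta_p\le\Delta^*$. The class of such a $p$ has no marked member in the interval. So the number of such $p$ is at most $\sum_{\tau\le\Delta^*}\delta\tau/(2b)\le\delta\Delta^*/b$. Allowing for one more colored position, every sequence used below has burden at most
\[
 \omega=\sum\omega_j+2M+4b+\delta\Delta^*\le2\delta Qa .
\]
Thus $1\le\omega\le a/(50AQ)$. The given legs have gains in $[0.9a,1.1a]$, and each composition below has $g\le2Qa$ and $R<2Qa$. It follows that the given legs satisfy the spread hypotheses of Lemma~\ref{lem:chain}(ii), and that the new leg has spread at least $a/2$. This is the spread required for size $Qa$.

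Consider the sequence of $51$ legs that starts at $x_i$ and runs cyclically through $x_1,\dots,x_N$. Let $w_{ij}$ be the total coefficient of the leg at $x_j$ in Lemma~\ref{lem:chain}(ii). Then $w_{ij}\ge19$, and all row and column sums of $(w_{ij})$ equal $Q$. Set $c_i'=\sum_jw_{ij}c_j+\kappa$. These numbers have the required sum. There are three cases.

\emph{Case 1: $\Delta^*=Qa$.} Let $p\in[x_1,x_N)$ be nearest to $x_i$ subject to $\Delta_p\ge Qa$, and color it. Compose the leg at $x_i$ with the hub leg at $p$, taken with gain and spread $Qa$. The height condition holds by assumption. The result has length at most $Qa$ and gain at least $Qa+1.8a-3C\omega\ge Qa+B\omega$, so its defect is zero.

\emph{Case 2: $A\omega\le\Delta^*<Qa$.} Let $p$ attain $\Delta^*$. Its height is at distance less than $4Qa$ from at most one $h_{x_j}$. Since $N\ge3$, the cyclic sequence has two consecutive legs whose heights are both at least $4Qa$ from $h_p$. Insert between them the hub leg at $p$, taken with gain and spread $A\omega$, and compose. The length is at most $Qa+c_i'$, and
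\[
 g-B\omega\ge Qa-\sum_jw_{ij}c_j+2A\omega-A\omega\ge Qa-c_i' .
\]

\emph{Case 3: $\Delta^*<A\omega$.} Now $\delta\Delta^*\le\omega/2$, so $\omega\le2\sum\omega_j+4M+8b$. Compose the cyclic sequence as it stands. The length is at most $Qa+c_i'$. Since $19B\ge2A$,
\[
 g-B\omega\ge Qa-\sum_jw_{ij}c_j+19B\sum\omega_j-A\omega\ge Qa-c_i' .\qedhere
\]
\end{proof}

Let $s=C'd(b+\log d)$ for a large absolute constant $C'$, and let $J\ge0$ be the least integer with $Q^J\ge d$. Call $a$ \emph{admissible} if it is an odd multiple of $Q^J$ and $a\ge s/\delta$. Consecutive admissible numbers differ by $O(d)$.

\begin{lemma}\label{lem:grow}
If $a$ is admissible and $La\le D$, then some position of height less than $La$ has a leg of size $a$ and defect $s$. So does some position of height greater than $D-La$.
\end{lemma}
\begin{proof}
The second statement follows from the first by reversing all paths and replacing each height $h$ by $D-h$. For the first, consider only the positions before the first one of height at least $La$.

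Put $a_j=aQ^{j-J}$ for $0\le j\le J$. The \emph{rank} of $x$ is the largest $j$, if any, such that $\Delta_x\ge a_j$ or $h_{x+1}-h_x\ge2a_j$. For large $C'$ we have $b\le\delta a_0$. By Lemma~\ref{lem:base}, a position of rank $j$ therefore has a leg of size $a_j$ and defect $2Bb\le s$. So we may assume that all ranks are below $J$.

\emph{Seeds.} Scan the ranked positions in order of decreasing rank. Make a position $x$ of rank $j$ a \emph{seed}, with \emph{zone} $(h_x-8Qa_j,h_x+8Qa_j)$, unless $h_x$ lies in an earlier zone. Let $S$ be the sum of $a_{\operatorname{rank}(x)}$ over the seeds.

The intervals $[h_x,h_{x+1}]$ with $h_x<h_{x+1}$ cover $[0,La]$. Those with $x$ unranked have total length at most $2da_0\le2a$. Each of the others lies within $10Qa_j$ of the height of a seed of some rank $j$. Hence $20QS\ge(L-2)a$, and so $S\ge a$.

\emph{Rounds.} We perform rounds $j=0,\dots,J-1$. At the start of round $j$, the seeds of rank above $j$ are \emph{dormant}, and all other seeds not yet discarded are \emph{active}. We maintain that active seeds have legs of size $a_j$ and heights pairwise at least $8Qa_j$ apart. Let $\epsilon=s/a\le\delta$. A round has three stages.
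\begin{enumerate}
\item List the remaining seeds by position. Consecutive seeds $x<y$ define a \emph{gap} $[x,y)$. Order the gaps by weight, breaking ties arbitrarily. Cut the list at each gap that is heavier than all others within two places of it. Every piece, except possibly the first and last, has at least three seeds. Split each piece with at least three seeds into \emph{groups} of three to five consecutive seeds. Retain the groups that neither contain nor are next to a dormant seed. Discard all active seeds outside the retained groups.
\item Discard each retained group whose $N$ defects and toll satisfy $\sum c_i+\kappa>N\epsilon a_j$. Apply Lemma~\ref{lem:merge} to the other retained groups. Then discard each active seed whose height is at distance less than $8Qa_j$ from a dormant zone.
\item Sort the active seeds by height and keep every $Q$-th one, starting from a uniformly random offset. The seeds of rank $j+1$ become active.
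\end{enumerate}
Every position $p$ with $\Delta_p\ge a_{j+1}$ has its height in a dormant zone. So the seeds surviving stage 2 satisfy the proviso of Lemma~\ref{lem:merge} and receive legs of size $a_{j+1}$. Stage 3 and the choice of zones give the separation needed for the next round.

\emph{Total toll.} We claim that the tolls of all retained groups sum to $O(d(b+\log d))$ in expectation. The terms $x_N-x_1$ sum to at most $d$ in each round. Each of the at most $d$ seeds is active for at most two rounds in expectation, so the terms $b$ contribute $O(bd)$.

For the terms $M$, let $\Psi$ be the total weight of the gaps. Initially $\Psi=O(bd)$ by~\eqref{eq:marked}. Gaps only merge or disappear, and a merged gap has the largest weight of its constituents. The heaviest gap inside a retained group was not cut, so a heavier gap lies within two places. The one or two seeds separating these gaps are active, and each survives the round with probability at most $1/Q$. With probability at least $1/2$, then, the weight $M$ of the lighter gap is lost from $\Psi$. Different groups involve different lighter gaps. So the expected sum of all the terms $M$ is at most twice the initial value of $\Psi$, proving the claim.

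\emph{Survival.} Give an active seed with defect $c$ in round $j$ the value $a_j-c/\epsilon$. Give a dormant seed of rank $i$ the value $a_i-2Bb/\epsilon$. The initial total is at least $S-2Bbd/\epsilon$.

Suppose there are $n_j$ dormant seeds in round $j$. Stage 1 discards at most $4+15n_j$ seeds, losing at most $a_j$ for each. Subtract $\kappa/\epsilon$ from the value of each retained group. The groups discarded in stage 2 then have negative value. Each other group has value at most $\frac1Q\sum(a_{j+1}-c_i'/\epsilon)$. This would be its expected value after stage 3 if no seeds were discarded near dormant zones. Active seeds lie outside those zones, so at most $2n_j$ are discarded in this way, each at an expected loss of at most $a_j$.

Since $\sum_{j<J}a_j(4+17n_j)\le(4a+17S)/100\le S/2$, the expected final value is at least
\[
 S/2-O(d(b+\log d))\cdot a/s,
\]
which is positive for large $C'$. For some choice of offsets, therefore, a seed survives with a leg of size $a$ and defect less than $\epsilon a=s$.
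\end{proof}

\subsection{Bounding a Critical Family}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Let $D=2k+\lceil C''s\rceil$, where the absolute constant $C''$ is large compared with all constants hidden in $O(s)$ below. Let $a=O(s)$ be the least admissible number. In each sequence below we color all positions. In both of the following cases we contradict Lemma~\ref{lem:chain}(i).

Suppose first that $\Delta_p\ge4a$ for some $p$. Lemma~\ref{lem:grow} gives a leg of size $a$ and defect $s$ at a position $x$ with $|h_x-h_p|\ge D/2-La$. Alternate it with the hub leg at $p$, using each $q=\lceil(k+3b)/(4a)\rceil$ times. We may take $\omega=3\delta a$. Then $\sum(g_i-C\omega)\ge4aq\ge k+3b$. The length is at most $2aq=k/2+O(s)$, so the height condition holds. This is a contradiction.

Suppose now that $\Delta_p<4a$ for every $p$. By the definition of the load of a sequence, every leg we have constructed has load at most $b+4a$. We may therefore use $\omega=5a$ throughout. Let $a'$ and $a''$ be the least admissible numbers with $a'\ge5a/\delta$ and $a''\ge k/L+a'$. Then $a'=O(s)$ and $La''=k+O(s)\le D$. Lemma~\ref{lem:grow} gives legs of size $a'$ at positions $x$ and $y$, and a leg of size $a''$ at a position $p$, all with defect $s$, where
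\[
 h_x<La',\qquad h_y>D-La',\qquad h_p>D-La''.
\]
Take the gain of each leg to be its size minus $s$.

Compose the legs at $x$ and $p$ by Lemma~\ref{lem:chain}(ii). Here $R\le k/L+O(s)$ and $a''\le g\le3a''$, so the height and spread conditions hold. We obtain a leg at $x$ with length $k/L+O(s)$, gain $a''$ and spread $a'/2$.

Alternate this leg with the leg at $y$, using each $L$ times. The length is $k+O(s)$, which is less than $(h_y-h_x)/2$. But $\sum(g_i-C\omega)\ge La''\ge k+3b$, again a contradiction.
\end{proof}

\section{A Lower Bound}

We chain together copies of the blow-up of~\cite{BDPW18}. Between them we place small layers, which let the faults force a path through one chosen edge of every copy.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof, constants may depend on $k$, $\gamma$ and $\beta$. Fix an integer $t\ge\max\{1,\beta\}$, and put
\[
 g=\lceil\gamma k\rceil-1,\qquad w=\lfloor r/(6t)\rfloor,\qquad N=\min\{w,\lfloor n/(4tw)\rfloor\}.
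\]
Let $\Gamma$ be a bipartite graph with $N$ vertices on each side, $\Omega(N^{1+1/g})$ edges, and no cycle of length at most $g+1$. To obtain it, include each edge with probability $cN^{1/g-1}$ for a small constant $c$, and delete one edge from each short cycle.

A \emph{block} has vertex set $V(\Gamma)\times[w]$, with $(a,j)$ adjacent to $(b,j')$ whenever $ab\in E(\Gamma)$. Take $t$ blocks, and add vertices $z_{i,j}$ for $0\le i\le t$ and $j\in[w]$. Join each left vertex $(a,j)$ of block $i$ to $z_{i-1,j}$, and each right vertex $(b,j)$ to $z_{i,j}$. This chain has at most $4tNw$ vertices. Let $G$ consist of $\lfloor n/(4tNw)\rfloor$ disjoint chains, padded with isolated vertices.

The blocks contain $\Omega(rnN^{1/g})$ edges in total. Since $N=\Theta(\min\{r,n/r\})$ and $g<\gamma k$, we have $N^{1/g}/(n/r)^{1/k}\to\infty$. So a subgraph $H$ of the stated size contains an $o(1)$ fraction of these edges.

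Choose a chain, indices $j_0,\dots,j_t\in[w]$, and edges $a_ib_i$ of $\Gamma$ with $a_i$ on the left, all uniformly and independently. They determine a path $P$ of length $3t$ from $z_{0,j_0}$ to $z_{t,j_t}$ that crosses block $i$ along the edge $e_i=(a_i,j_{i-1})(b_i,j_i)$. Each $e_i$ is uniform among the edges of the $i$th blocks. Hence for some choice, no $e_i$ lies in $H$.

Let $F$ contain every $z_{i,j}$ of this chain that is not on $P$. On each side of each block, add to $F$ the vertices that share exactly one coordinate with the vertex of $P$ on that side. Then $|F|\le(t+1)w+2t(N+w)\le r$, and $P$ survives.

Any path in $H\setminus F$ between the ends of $P$ must cross block $i$ from one end of $e_i$ to the other. This crossing projects to an $a_i$--$b_i$ walk in $\Gamma$. The walk avoids the edge $a_ib_i$, whose only surviving copy is $e_i$, so it has at least $g+1$ edges. Therefore $(g+3)t\le3t\alpha+\beta$, and $\alpha\ge(g+2)/3\ge\gamma k/3$.
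\end{proof}

\section{Conclusions and Future Work}

The $O(r^{1-1/k}n^{1+1/k})$ edges that suffice for fault-tolerant stretch $2k-1$ also suffice for a fault-tolerant $(k,k-1)$-spanner, for all $k$ and $r$. For fixed $k$ they give multiplicative stretch $O(\phi+\log k)$, and $\Omega(\phi)$ is necessary.

Our lower bound does not address the term $\log k$, which already appears in the fault-free bound of~\cite{CL26}. Theorem~\ref{thm:long} is also an existence result for $n$ large in terms of $k$. It would be interesting to extend it to $k=\Theta(\log n)$ and to find a fast construction.

\end{document}
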